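\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\T{\mathbb T}
\newcommand\D{\mathbb D}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$\par\medskip}
\renewcommand\Re{{\rm Re}\,}
\renewcommand\Im{{\rm Im}\,}

\title{\bf Exact inverse theorems for approximation numbers\\ and moduli of composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We solve two inverse problems on the Hardy space $H^2$. First, a sequence $(\eps_n)$ tending to $0$ is exactly the sequence of approximation numbers of a weighted composition operator with symbol $(1+z)/2$ if and only if it is strictly decreasing and $\sum (1-\eps_{n+1}/\eps_n)^2<\infty$. Second, we determine the moduli of all unweighted composition operators, that is, all pull-back measures of analytic self-maps of the disk. For a given value of the symbol at $0$, they form a convex set, described by three conditions on the logarithmic potential. We also prove the sharp inequality $a_{n+1}(C_\varphi)\geq \|\varphi\|_2\, a_n(C_\varphi)$ when $\varphi(0)=0$.}

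\section{Introduction}

Let $\D$ be the open unit disk, $\T$ its boundary and $m$ the normalized length on $\T$. We work in the Hardy space $H^2$, with norm $\|\cdot\|_2$. A \emph{Schur function} is a non-constant analytic map $\varphi\colon\D\to\D$; it defines the bounded operator $C_\varphi F=F\circ\varphi$ on $H^2$. The image $m_\varphi$ of $m$ under the boundary values of $\varphi$ is a probability on $\overline\D$, and
\begin{equation}\label{pullback}
\|C_\varphi F\|_2^2=\int_{\overline\D}|F|^2\,dm_\varphi \qquad\text{for every polynomial } F .
\end{equation}
Hence $m_\varphi$ and the modulus $|C_\varphi|=(C_\varphi^*C_\varphi)^{1/2}$ determine each other. A \emph{weight} is a non-zero function $w\in H^2$, not necessarily bounded, for which the operator $M_wC_\varphi F=w\,(F\circ\varphi)$ is bounded on $H^2$.

The approximation numbers of an operator $T$ between Hilbert spaces are
\[
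a_n(T)=\inf\{\|T-R\|\,;\ {\rm rank}\,R<n\},\qquad n\geq 1 .
\]
When $T$ is compact, they are the eigenvalues of $|T|$. One may ask which sequences arise in this way from a given class of operators. For Hankel operators there is no restriction (\cite{MPT}; see also \cite{GG}).

\begin{theorem}[Megretskii-Peller-Treil]\label{Hankel}
Every non-increasing sequence of positive numbers is the sequence of approximation numbers of a Hankel operator.
\end{theorem}

Li, Queff\'elec and Rodr\'{\i}guez-Piazza \cite{LQR1} looked for an analogue for composition operators. They showed that $a_n(C_\varphi)$ never decays faster than geometrically, and that it can dominate any given null sequence up to a constant. They attributed the lack of an exact statement to the non-linear dependence of $C_\varphi$ on $\varphi$. Later work computed $\lim a_n(C_\varphi)^{1/n}$ \cite{LQR2}, obtained regular slow rates of decay up to multiplicative constants \cite{QS, EE}, and gave estimates for weighted operators \cite{LLQR}.

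As for the moduli, Sundberg \cite{Sun} discussed the problem of characterizing the measures $m_\varphi$, and Bishop \cite{Bis} solved it for rotation-invariant measures. In Bishop's case the numbers $a_{n+1}(C_\varphi)^2=\int|z|^{2n}dm_\varphi$ form a moment sequence. The weak closure of the set of all $m_\varphi$ is also known to consist of the Jensen measures \cite{BS, Pol}. To our knowledge, the set itself has not been described.
\medskip

We prove two exact theorems. The first is a counterpart of Theorem~\ref{Hankel} for weighted composition operators, with the single symbol
\[
\varphi_0(z)=\frac{1+z}{2}\,\cdot
\]
A null sequence satisfies $\eps_n=a_n(M_wC_{\varphi_0})$, for some weight $w$ and all $n$, if and only if it is strictly decreasing and
\begin{equation}\label{condition}
\sum_{n\geq1}\Big(1-\frac{\eps_{n+1}}{\eps_n}\Big)^2<\infty
\end{equation}
(Theorem~\ref{Main}). No other regularity is required, and no constant is lost.

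The second concerns all unweighted composition operators. A probability $\mu$ on $\overline\D$ equals $m_\varphi$, for some Schur function with $\varphi(0)=a$, if and only if its logarithmic potential
\[
u_\mu(z)=\int\log|\xi-z|\,d\mu(\xi)
\]
dominates $\log|z-a|$, is bounded below, and is continuous outside a polar set (Theorem~\ref{Modulus}). These conditions are convex in $\mu$. So the non-linearity mentioned above disappears when one passes from $C_\varphi$ to $C_\varphi^*C_\varphi$.

The weight is essential in the first theorem. Without it, the second theorem turns the inverse problem into an eigenvalue problem for a form depending linearly on a subharmonic function (Corollary~\ref{Counting}), but we do not obtain a closed description of the sequences $(a_n(C_\varphi))$. We do not treat Bergman spaces.
\medskip

Section~\ref{prelim} contains some lemmas and the classical facts that we use. Section~\ref{lower} deals with lower bounds. It gives a sharp form of the geometric bound of \cite{LQR1}, and then the necessity of \eqref{condition}. In Section~\ref{numbers} we construct a weight with prescribed approximation numbers. In Section~\ref{moduli} we construct a symbol with prescribed modulus; that section is independent of the two preceding ones.

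\section{Preliminary lemmas}\label{prelim}

We first move the operators $M_wC_{\varphi_0}$ to the space $H=L^2(0,\infty)$. For $\Re s>0$ and $f\in H$, put
\[
e_s(x)=\e^{-sx},\qquad \hat f(s)=\int_0^\infty f(x)\,\e^{-sx}\,dx=\langle f,e_{\bar s}\rangle .
\]
The functions $e_s$, $s>0$, span a dense subspace of $H$. We write $g\otimes g$ for the operator $f\mapsto\langle f,g\rangle g$. Given a positive, locally finite measure $\mu$ on $\R$, let $J_\mu f(t)=\hat f(1+it)$. When $J_\mu\colon H\to L^2(\mu)$ is bounded, we set
\[
T_\mu=J_\mu^*J_\mu=\int_\R e_{1-it}\otimes e_{1-it}\,d\mu(t),
\]
and we denote by $\sigma_\mu$ the spectral measure of $T_\mu$ for the vector $e_2$. Its mass is $\|e_2\|^2=1/4$. We call $\mu$ a \emph{Szeg\H o measure} if $J_\mu$ is bounded and the density $\mu'$ of its absolutely continuous part satisfies
\[
\int_\R\frac{\log\mu'(t)}{1+t^2}\,dt>-\infty .
\]
In that case $\mu'>0$ almost everywhere, so $J_\mu$ is injective.

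\begin{lemma}\label{Transfer}
{\rm 1.} Up to a fixed unitary map, the operators $|M_wC_{\varphi_0}|^2$, where $w$ is a weight, are exactly the operators $T_\mu$, where $\mu$ is an absolutely continuous Szeg\H o measure.\par\smallskip
{\rm 2.} If $J_\mu$ is bounded, the following are equivalent: $\mu$ is a Szeg\H o measure; the range of $J_\mu$ is not dense; $\int\lambda^{-1}d\sigma_\mu(\lambda)<\infty$ (with $0^{-1}=\infty$).
\end{lemma}

\noindent{\bf Proof.} By the Paley--Wiener theorem, the relation $\hat f(s)=\frac{\sqrt2}{s+1}F\big(\frac{s-1}{s+1}\big)$ defines a unitary map $F\mapsto f$ from $H^2$ onto $H$. Parametrize $\T\setminus\{1\}$ by $\zeta(t)=(it-2)/(it+2)$. Then
\[
dm=\frac{2\,dt}{\pi(4+t^2)}\,,\qquad \hat f(1+it)=\frac{\sqrt2}{2+it}\,(F\circ\varphi_0)(\zeta(t)).
\]
So $\|M_wC_{\varphi_0}F\|_2=\|J_\mu f\|$, with $d\mu=\pi^{-1}|w(\zeta(t))|^2dt$. A non-negative function on $\T$ is of the form $|w|^2$, with $w\in H^2\setminus\{0\}$, exactly when it is integrable together with its logarithm. Moreover, if $J_\mu$ is bounded, then $\int(4+t^2)^{-1}d\mu=\|J_\mu e_1\|^2$ is finite. This proves 1.

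For 2, let $\nu$ be the image of $(4+t^2)^{-1}d\mu$ under $\zeta$. By Szeg\H o's theorem (\cite{Hof}, Chapter~4), three properties are equivalent: $\log\nu'\in L^1(m)$; the polynomials are not dense in $L^2(\nu)$; the evaluation at a given point of $\D$ is $L^2(\nu)$-continuous on polynomials. Now $F\circ\varphi_0$ runs over all polynomials when $F$ does, and $\langle f,e_2\rangle=\frac{\sqrt2}{3}(F\circ\varphi_0)(-1/3)$. Finally, an inequality $|\langle f,e_2\rangle|\leq C\|T_\mu^{1/2}f\|$ holds on $H$ if and only if $\int\lambda^{-1}d\sigma_\mu<\infty$. \qed

\begin{lemma}\label{Fatou}
If positive operators $T_N$ converge strongly to $T$, then $a_n(T)\leq\liminf_N a_n(T_N)$ for every $n$.
\end{lemma}

\noindent{\bf Proof.} The number $a_n(T)$ is the supremum, over the $n$-dimensional subspaces $E$, of the minimum of $\langle Tf,f\rangle$ on the unit sphere of $E$. On each such sphere the convergence is uniform. \qed

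The next lemma explains the exponent $2$ in \eqref{condition}.

\begin{lemma}\label{Gaps}
Let $(q_n)$ increase strictly to $\infty$, and let $(\gamma_n)$ be non-negative and summable. Suppose that $\sum_n\gamma_n(q-q_n)^{-2}\geq c>0$ for all large $q$ different from the $q_n$. Then $\sum_n(q_{n+1}-q_n)^2<\infty$.
\end{lemma}

\noindent{\bf Proof.} Let $\gamma=\sum\gamma_n\delta_{q_n}$. For a gap $I=(q_n,q_{n+1})$, denote by $tI$ the closed interval with the same midpoint and length $t|I|$. The hypothesis, taken at the midpoint, gives for all but finitely many gaps
\[
c\leq 16\sum_{k\geq0}4^{-k}|I|^{-2}\,\gamma(2^kI).
\]
Hence there is $c'>0$ such that each of these gaps satisfies, for some $k\geq 0$,
\begin{equation}\label{heavy}
\gamma(2^kI)\geq c'\,2^{3k/2}|I|^2 .
\end{equation}
Fix $k$ and a finite family of gaps satisfying \eqref{heavy}. Go through it by decreasing length, and keep $I$ when $2^kI$ is disjoint from the dilates of the gaps already kept. Every gap $I'$ of the family lies in $3\cdot2^kI$ for some kept gap $I$ with $|I|\geq|I'|$. Since the gaps are disjoint,
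\[
\sum|I'|^2\leq\sum_{I\text{ kept}}3\cdot2^k|I|^2\leq\frac{3}{c'}\,2^{-k/2}\gamma(\R).
\]
It remains to sum over $k$. \qed

In Section~\ref{moduli} we need four classical facts. In the first three, all measures are probabilities on $\overline\D$; see \cite{ST}, Theorems~I.6.8 and II.3.2, and \cite{Ran}, Theorem~3.2.3. The last one is in \cite{Rud}.
\smallskip

(P1) \emph{Principle of descent.} If $\nu_j\to\nu$ weakly and $z_j\to z$, then $\limsup_j u_{\nu_j}(z_j)\leq u_\nu(z)$.
\smallskip

(P2) \emph{Principle of domination.} If $\nu$ has finite energy, that is $\int u_\nu\,d\nu>-\infty$, and $u_\mu\leq u_\nu$ holds $\nu$-almost everywhere, then $u_\mu\leq u_\nu$ on $\C$.
\smallskip

(P3) A measure of finite energy gives no mass to Borel polar sets.
\smallskip

(P4) \emph{Frostman--Rudin theorem.} If $\varphi$ is a Schur function, then $\varphi-z$ has no singular inner factor, except for $z$ in a polar set.

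\section{Lower bounds}\label{lower}

It is shown in \cite{LQR1} that $a_n(C_\varphi)\geq c\,r^n$ for some $c,r>0$. In fact each single quotient can be bounded below, with the best constant.

\begin{theorem}\label{Ratio}
If $\varphi$ is a Schur function with $\varphi(0)=0$, then
\[
a_{n+1}(C_\varphi)\geq\|\varphi\|_2\,a_n(C_\varphi),\qquad n\geq1 .
\]
In particular $a_{n+1}(C_\varphi)\geq\|\varphi\|_2^n\geq|\varphi'(0)|^n$. Equality holds for $\varphi(z)=rz$.
\end{theorem}

\noindent{\bf Proof.} We compare the traces of two self-commutators, in the spirit of Berger and Shaw \cite{BeS}. Suppose first that $C_\varphi$ is compact, and write $a_j=a_j(C_\varphi)>0$. Let $(F_j)$ be an orthonormal basis of $H^2$ with $|C_\varphi|F_j=a_jF_j$. Since $\varphi(0)=0$, we have $a_1=1$ and we can take $F_1=1$. The functions $G_j=C_\varphi F_j/a_j$ form an orthonormal basis of the closure $Y$ of the range of $C_\varphi$.

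Let $S$ be the multiplication by $z$ on $H^2$, and $R$ the multiplication by $\varphi$ on $Y$, so that $RC_\varphi=C_\varphi S$. If $(h_{kj})$ is the matrix of $S$ in the basis $(F_j)$, the matrix of $R$ in the basis $(G_j)$ is $(h_{kj}a_k/a_j)$.

For any operator $X$ with matrix $(x_{kj})$ in an orthonormal basis $(b_j)$,
\begin{equation}\label{trace}
\sum_{j\leq n}\big(\|Xb_j\|^2-\|X^*b_j\|^2\big)=\sum_{j\leq n<k}\big(|x_{kj}|^2-|x_{jk}|^2\big).
\end{equation}
For $X=S$, the left side is $\sum_{j\leq n}|F_j(0)|^2=1$. For $X=R$, every term on the left is non-negative, because $R^*G$ is a projection of $\bar\varphi G$. The first term is $\|\varphi\|_2^2$, because $R^*1=0$. With $q=(a_{n+1}/a_n)^2\leq1$, we get
\[
\|\varphi\|_2^2\leq\sum_{j\leq n<k}\big(q|h_{kj}|^2-q^{-1}|h_{jk}|^2\big)\leq q\sum_{j\leq n<k}\big(|h_{kj}|^2-|h_{jk}|^2\big)=q .
\]

In general, apply this to the compact operators $C_{r\varphi}=C_\varphi C_{rz}$, $0<r<1$. We have $a_n(C_{r\varphi})\leq a_n(C_\varphi)$, and Lemma~\ref{Fatou} shows that $a_n(C_{r\varphi})\to a_n(C_\varphi)$ as $r\to1$. \qed

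We turn to the weighted operators.

\begin{theorem}\label{Necessary}
Let $w$ be a weight such that $M_wC_{\varphi_0}$ is compact. Then the sequence $\eps_n=a_n(M_wC_{\varphi_0})$ is strictly decreasing and satisfies \eqref{condition}.
\end{theorem}

Both assertions come from one identity.

\begin{lemma}\label{Identity}
Let $T=T_\mu$ be compact, let $\tau>0$ lie outside its spectrum, and put $R=(\tau-T)^{-1}$. Then the kernel
\[
Q_\tau(s,s')=(s+s')\langle Re_s,e_{s'}\rangle+2\langle TR^2e_s,e_{s'}\rangle,\qquad s,s'>0,
\]
is positive semi-definite, of rank at most one.
\end{lemma}

\noindent{\bf Proof.} Suppose first that $\mu$ has finite support. The linear span $\mathcal E$ of all the $e_s$, $\Re s>0$, contains the range of $T$, so it is stable under $R$. Let $D=d/dx$. For $f,g\in\mathcal E$ we have
\begin{align*}
\langle Df,g\rangle+\langle f,Dg\rangle&=-f(0)\overline{g(0)},\\
\langle DTf,g\rangle+\langle f,DTg\rangle&=-2\langle Tf,g\rangle .
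\end{align*}
The second relation holds because $De_{1-it}=-(1-it)e_{1-it}$. Take $f=Re_s$ and $g=Re_{s'}$, multiply the first relation by $\tau$, and subtract the second. This gives
\[
-(s+s')\langle Re_s,e_{s'}\rangle=-\tau f(0)\overline{g(0)}+2\langle Tf,g\rangle,
\]
that is, $Q_\tau(s,s')=\tau\,(Re_s)(0)\,\overline{(Re_{s'})(0)}$.

In general, since $J_\mu$ is compact, $T$ is the norm limit of the operators associated with the restrictions of $\mu$ to $[-L,L]$, as $L\to\infty$. These are in turn norm limits of Riemann sums. Positivity and the vanishing of the $2\times2$ minors pass to the limit. \qed

\noindent{\bf Proof of Theorem~\ref{Necessary}.} By Lemma~\ref{Transfer}, the numbers $\lambda_n=\eps_n^2$ are the eigenvalues of a compact injective operator $T_\mu$, where $\mu$ is a Szeg\H o measure. Let $\Pi$ be the projection onto the eigenspace of one of them, say $\lambda$. As $\tau\to\lambda$,
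\[
(\tau-\lambda)^2Q_\tau(s,s')\longrightarrow2\lambda\langle\Pi e_s,e_{s'}\rangle .
\]
This kernel has rank at most one, hence so does $\Pi$. Thus $(\lambda_n)$ is strictly decreasing.

Write $\sigma_\mu=\sum\gamma_n\lambda_n\delta_{\lambda_n}$. By Lemma~\ref{Transfer}, $\Gamma=\sum\gamma_n$ is finite, and it is positive. The inequality $Q_\tau(2,2)\geq0$ reads
\begin{equation}\label{key}
\int\frac{2\tau-\lambda}{(\tau-\lambda)^2}\,d\sigma_\mu(\lambda)\geq0 .
\end{equation}
Since $\lambda(2\tau-\lambda)=\tau^2-(\tau-\lambda)^2$, this means that
\[
\sum_n\gamma_n\frac{\tau^2}{(\tau-\lambda_n)^2}\geq\Gamma .
\]
The terms with $\lambda_n\geq4\tau$ contribute at most $\Gamma/9$. The contribution of those with $\lambda_n\leq\tau/4$ tends to $0$ with $\tau$. Put $\tau=\e^{-q}$ and $\lambda_n=\e^{-q_n}$. For the remaining terms, $|q-q_n|\leq\log4$, so that $\tau/|\tau-\lambda_n|\leq4/|q-q_n|$. Therefore
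\[
16\sum_n\frac{\gamma_n}{(q-q_n)^2}\geq\frac\Gamma2\qquad\text{for large } q .
\]
Lemma~\ref{Gaps} now gives \eqref{condition}, because $1-\eps_{n+1}/\eps_n\leq(q_{n+1}-q_n)/2$. \qed

\section{Prescribed approximation numbers}\label{numbers}

The restrictions found in Theorem~\ref{Necessary} are the only ones.

\begin{theorem}\label{Main}
Let $(\eps_n)_{n\geq1}$ be a real sequence tending to $0$. The following are equivalent.\par\smallskip
{\rm 1.} There is a weight $w$ such that $a_n(M_wC_{\varphi_0})=\eps_n$ for every $n\geq1$.\par\smallskip
{\rm 2.} The sequence $(\eps_n)$ is strictly decreasing and $\sum_{n\geq1}(1-\eps_{n+1}/\eps_n)^2<\infty$.
\end{theorem}

For instance, any strictly decreasing null sequence with $\eps_{n+1}/\eps_n=1-O(1/n)$ occurs, and $\eps_n=\e^{-n^\beta}$ occurs exactly when $0<\beta<1/2$.
\medskip

The idea is to prescribe the whole measure $\sigma_\mu$, and not only its support. Inequality \eqref{key} is linear in $\sigma_\mu$, and in finite rank it turns out to be sufficient. A weak limit then gives a Szeg\H o measure, whose singular part is finally removed by a perturbation that does not move the eigenvalues.

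\begin{lemma}\label{Finite}
Let $\lambda_1>\dots>\lambda_N>\lambda_0=0$, and let $p_0,\dots,p_N$ be positive numbers with sum $1/4$. Suppose that
\[
\sum_{n=0}^Np_n\frac{2\tau-\lambda_n}{(\tau-\lambda_n)^2}\geq0\qquad\text{for all }\tau>0,\ \tau\neq\lambda_1,\dots,\lambda_N .
\]
Then there is a finitely supported measure $\mu$ such that $T_\mu$ has rank $N$ and $\sigma_\mu=\sum_{n=0}^Np_n\delta_{\lambda_n}$.
\end{lemma}

\noindent{\bf Proof.} Consider the rational function
\[
\Phi(\tau)=2\tau\sum_{n=0}^Np_n\frac{2\tau-\lambda_n}{(\tau-\lambda_n)^2}
=1+2\sum_{n=1}^Np_n\Big[\frac{\lambda_n^2}{(\tau-\lambda_n)^2}+\frac{3\lambda_n}{\tau-\lambda_n}\Big].
\]
It is non-negative on $\R$: by hypothesis for $\tau>0$, and term by term for $\tau<0$. So its numerator is the squared modulus of a monic complex polynomial of degree $N$. In other words, $\Phi=|G|^2$ on $\R$, where
\[
G(\tau)=1+\sqrt2\sum_{n=1}^N\frac{\lambda_nv_n}{\tau-\lambda_n}\,,\qquad v=(v_n)\in\C^N .
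\]
Let $G_n=1+\sqrt2\sum_{k\neq n}\lambda_kv_k/(\lambda_n-\lambda_k)$ be the regular part of $G$ at $\lambda_n$. Comparing the polar parts of $\Phi$ and $|G|^2$ at $\lambda_n$, we find
\[
|v_n|^2=p_n,\qquad\Re\big(\sqrt2\,G_n/v_n\big)=3 .
\]
Define an $N\times N$ matrix $E$ by
\[
E_{nk}=\frac{2\lambda_k}{\lambda_n-\lambda_k}\quad(k\neq n),\qquad E_{nn}=2-\frac{\sqrt2\,G_n}{v_n}\,,
\]
so that $\Re E_{nn}=-1$. With $b=(\sqrt2,\dots,\sqrt2)$ and $\Lambda={\rm diag}\,(\lambda_1,\dots,\lambda_N)$, one checks entry by entry that
\begin{equation}\label{three}
(2-E)v=b,\qquad E+E^*=-b\otimes b,\qquad\Lambda^{-1/2}E^*\Lambda^{1/2}=-1+iL,
\end{equation}
where $L$ is Hermitian. Indeed, the off-diagonal entries of $iL$ are the real antisymmetric numbers $2\sqrt{\lambda_n\lambda_k}/(\lambda_k-\lambda_n)$.

For $y\in\C^N$, put $(Wy)(x)=\langle\e^{xE^*}y,b\rangle$. By \eqref{three}, $\e^{xE^*}y\to0$ as $x\to\infty$, and the derivative of $\|\e^{xE^*}y\|^2$ is $-|(Wy)(x)|^2$. Hence $W\colon\C^N\to H$ is an isometry, and
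\[
W^*e_2=\int_0^\infty\e^{-2x}\e^{xE}b\,dx=(2-E)^{-1}b=v .
\]
Let $(y_j)$ be an orthonormal basis of $\C^N$ with $Ly_j=t_jy_j$. Then $\Lambda^{1/2}y_j$ is an eigenvector of $E^*$ for the eigenvalue $-1+it_j$, so $W\Lambda^{1/2}y_j=c_je_{1-it_j}$ for some scalar $c_j$. It follows that
\[
W\Lambda W^*=\sum_j|c_j|^2\,e_{1-it_j}\otimes e_{1-it_j}=T_\mu,\qquad\mu=\sum_j|c_j|^2\delta_{t_j}.
\]
The measure $\sigma_\mu$ has mass $|v_n|^2=p_n$ at $\lambda_n$ for $n\geq1$, and the remaining mass sits at $0$. \qed

\noindent{\bf Remark.} The matrix $L$ is the Lax matrix of the hyperbolic Calogero--Moser system. The link between such matrices and the Gram matrices of the vectors $c_je_{1-it_j}$ is Ruijsenaars' duality \cite{Rui}. The realization of a matrix pair by an isometry like $W$ is also the device behind Theorem~\ref{Hankel}.

\begin{lemma}\label{Limit}
Let $(\lambda_n)$ decrease strictly to $0$, put $d_n=1-\lambda_{n+1}/\lambda_n$, and suppose that $\sum d_n^2<\infty$. Then there is a Szeg\H o measure $\mu$ with $a_n(T_\mu)=\lambda_n$ for all $n$.
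\end{lemma}

\noindent{\bf Proof.} Define $\Gamma_0=0$, $\Gamma_1=1$, $\Gamma_{n+1}=\Gamma_n/(1-d_n^2)$ for $n\geq 1$, and $\gamma_n=\Gamma_n-\Gamma_{n-1}$. Then
\[
\gamma_n>0,\qquad\sum\gamma_n<\infty,\qquad\gamma_{n+1}(d_n^{-2}-1)=\Gamma_n .
\]
For a given $N$, let $p_n=\kappa_N\gamma_n\lambda_n$ for $1\leq n\leq N$ and $p_0=\kappa_N\Gamma_N\lambda_N/2$, where $\kappa_N$ makes the sum equal to $1/4$. The hypothesis of Lemma~\ref{Finite} becomes
\begin{equation}\label{check}
\frac{\Gamma_N\lambda_N}{\tau}+\sum_{k=1}^N\gamma_k\Big(\frac{\tau^2}{(\tau-\lambda_k)^2}-1\Big)\geq0,\qquad\tau>0 .
\end{equation}
The $k$-th term of the sum is always at least $-\gamma_k$, and it is positive if $\tau>\lambda_k$. So \eqref{check} is clear for $\tau>\lambda_1$ and for $\tau<\lambda_N$. If $\lambda_{n+1}<\tau<\lambda_n$ with $n<N$, then $\tau/(\tau-\lambda_{n+1})\geq1/d_n$. The term of index $n+1$ is then at least $\Gamma_n$, which compensates for the first $n$ terms. Thus \eqref{check} holds. Let $\mu_N$ be the measure given by Lemma~\ref{Finite}.

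We have $\|T_{\mu_N}\|=\lambda_1$. Testing on $e_{1-it}$ gives
\begin{equation}\label{local}
\mu_N([t-1,t+1])\leq\tfrac52\lambda_1\qquad\text{for all }t\text{ and }N .
\end{equation}
Along a subsequence, $\mu_N$ therefore converges vaguely to a measure $\mu$, and $J_\mu$ is bounded by lower semi-continuity. We claim that $T_{\mu_N}\to T_\mu$ strongly. It suffices to consider, for $s>0$,
\[
T_{\mu_N}e_s=\int\frac{e_{1-it}}{s+1+it}\,d\mu_N(t).
\]
Insert a continuous cut-off $0\leq\chi\leq1$ with compact support, equal to $1$ on $[-K,K]$. The part containing $\chi$ converges in norm. The other part is $J_{\mu_N}^*\big((1-\chi)J_{\mu_N}e_s\big)$, whose norm is $O(K^{-1/2})$ uniformly in $N$ by \eqref{local}. The same bound holds for $\mu$, and the claim follows.

Consequently $\sigma_{\mu_N}\to\sigma_\mu$ weakly. Since $\kappa_N$ has a limit $\kappa>0$ and $p_0\to0$,
\[
\sigma_\mu=\kappa\sum_{n\geq1}\gamma_n\lambda_n\delta_{\lambda_n}.
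\]
By Lemma~\ref{Fatou}, $a_n(T_\mu)\leq\lambda_n$, so $T_\mu$ is compact. Every $\lambda_n$ is an eigenvalue of $T_\mu$, so $a_n(T_\mu)=\lambda_n$. Finally $\int\lambda^{-1}d\sigma_\mu=\kappa\sum\gamma_n<\infty$, and $\mu$ is a Szeg\H o measure by Lemma~\ref{Transfer}. \qed

To remove the singular part of $\mu$, we use the theory of rank-one perturbations in the following form (see \cite{SW}). Let $X$ be self-adjoint with a cyclic unit vector $\psi$, and put $X_\theta=X+\theta\,\psi\otimes\psi$ for $\theta\in\R$. Then $\psi$ is cyclic for $X_\theta$; let $\rho_\theta$ be its spectral measure. For $\theta\neq0$, the singular part of $\rho_\theta$ is carried by the set of those $t$ where $\langle(X-t-i0)^{-1}\psi,\psi\rangle=-1/\theta$. Moreover $\int\rho_\theta\,d\theta$ is Lebesgue measure.

Suppose that $\rho_0$ has a positive density almost everywhere. The above boundary value is then non-real outside a null set $Z$, and $\rho_\theta(Z)=0$ for almost every $\theta$. So \emph{$X_\theta$ has purely absolutely continuous spectrum for almost every $\theta$}.

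\begin{lemma}\label{Continuous}
Let $\mu$ be a Szeg\H o measure such that $T_\mu$ is compact. Then $T_\mu$ is unitarily equivalent to $T_{\tilde\mu}$ for some absolutely continuous Szeg\H o measure $\tilde\mu$.
\end{lemma}

\noindent{\bf Proof.} Write $J=J_\mu$. Let $\phi$ be a unit eigenvector for the largest eigenvalue of $T_\mu$, and $\psi=J\phi/\|J\phi\|$. Then
\begin{equation}\label{commute}
J(\phi\otimes\phi)=(\psi\otimes\psi)J .
\end{equation}
The function $\hat\phi$ has no zero $s_0$ on the line $\Re s=1$. Otherwise, division by $(s-s_0)/(s+\bar s_0)$ would preserve $\|\phi\|$ and increase $\|J\phi\|$ strictly. Hence $\psi$ is cyclic for the multiplication $X$ by $t$ on $L^2(\mu)$, and $|\psi|^2\mu'>0$ almost everywhere. Fix $\theta$ such that $X_\theta$ has purely absolutely continuous spectrum.

Let $A=-i\,d/dx$ on the functions of the Sobolev space $H^1(0,\infty)$ that vanish at $0$. This operator is maximal symmetric, with one deficiency index equal to $0$ and the other to $1$. The isometries $S_r=\e^{-irA}$, $r\geq0$, are the right shifts, and $JA\subset(X-i)J$.

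The operator $A_\theta=A+\theta\,\phi\otimes\phi$ is a bounded symmetric perturbation of $A$, so it has the same deficiency indices. By von Neumann's theorem, it is the orthogonal sum of a copy of $A$ and of a self-adjoint operator. By \eqref{commute}, $JA_\theta\subset(X_\theta-i)J$, whence
\begin{equation}\label{semigroup}
J\e^{-irA_\theta}=\e^{-r}\e^{-irX_\theta}J,\qquad r\geq0 .
\end{equation}
A vector $f$ in the self-adjoint part can be written $f=\e^{-irA_\theta}f_r$ with $\|f_r\|=\|f\|$. Then $\|Jf\|\leq\e^{-r}\|J\|\,\|f\|$ for every $r$, and $f=0$ since $J$ is injective. So there is a unitary $U$ on $H$ with $A_\theta U=UA$.

Let $g=JUe_1$, let $\rho$ be the spectral measure of $X_\theta$ for $g$, and put $d\tilde\mu=(4+t^2)\,d\rho$. This measure is absolutely continuous. The formula $Vh=\big((2+it)h\big)(X_\theta)\,g$ defines an isometry $V$ from $L^2(\tilde\mu)$ onto a reducing subspace of $X_\theta$. For $f=S_re_1$ we have $\hat f(1+it)=\e^{-r}\e^{-irt}/(2+it)$, and \eqref{semigroup} gives
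\[
VJ_{\tilde\mu}f=JUf .
\]
These vectors $f$ span a dense subspace of $H$. By Fatou's lemma $J_{\tilde\mu}$ is bounded, so the identity holds on $H$ and $T_{\tilde\mu}=U^*T_\mu U$.

Suppose that $J_{\tilde\mu}$ has dense range. Then the closure of the range of $J$ is the range of $V$. It reduces $X_\theta$ and contains the cyclic vector $\psi$, so it is all of $L^2(\mu)$. This contradicts Lemma~\ref{Transfer}. By the same lemma, $\tilde\mu$ is a Szeg\H o measure. \qed

\noindent{\bf Proof of Theorem~\ref{Main}.} Theorem~\ref{Necessary} shows that 1 implies 2. Conversely, assume 2 and put $\lambda_n=\eps_n^2$. Since $1-\lambda_{n+1}/\lambda_n\leq2(1-\eps_{n+1}/\eps_n)$, Lemmas~\ref{Limit} and \ref{Continuous} give an absolutely continuous Szeg\H o measure $\tilde\mu$ with $a_n(T_{\tilde\mu})=\eps_n^2$. Lemma~\ref{Transfer} provides the weight. \qed

\noindent{\bf Remark.} Theorem~\ref{Main} holds for every linear fractional symbol whose image is a disk internally tangent to $\T$. Such a symbol is $\alpha\circ\varphi_0\circ\beta$, where $\alpha$ and $\beta$ are automorphisms of $\D$, and $C_\alpha$, $C_\beta$ become unitary after multiplication by invertible elements of $H^\infty$.

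\section{Prescribed modulus}\label{moduli}

We now drop the weight and let the symbol vary. The potential $u_\mu$ of a probability $\mu$ on $\overline\D$ is subharmonic on $\C$ and determines $\mu$. We abbreviate $u_{m_f}$ to $u_f$.

\begin{theorem}\label{Modulus}
Let $a\in\D$ and let $\mu$ be a probability on $\overline\D$. There is a Schur function $\varphi$ with $\varphi(0)=a$ and $m_\varphi=\mu$ if and only if:\par\smallskip
{\rm 1.} $u_\mu(z)\geq\log|z-a|$ for every $z\in\C$;\par\smallskip
{\rm 2.} $u_\mu$ is bounded below;\par\smallskip
{\rm 3.} the set of discontinuity points of $u_\mu$ is polar.
\end{theorem}

\noindent{\bf Proof of the necessity.} Let $\varphi_r(z)=\varphi(rz)$, where $r$ runs over the radii such that $\varphi\neq a$ on $r\T$. Jensen's formula gives, for $z\neq a$,
\begin{equation}\label{Jensen}
u_{\varphi_r}(z)=\log|z-a|+\sum_{\varphi(\xi)=z}\log^+\frac{r}{|\xi|}\,\cdot
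\end{equation}
So $u_{\varphi_r}$ is finite and continuous off $a$, and it is clearly so near $a$. These functions increase with $r$ and are dominated by $u_\varphi$, which gives 1 and 2.

Their supremum is lower semi-continuous. It equals $u_\varphi(z)$ whenever $\varphi-z$ has no singular inner factor. At such a point $u_\varphi$ is therefore lower semi-continuous, as well as upper semi-continuous. Now 3 follows from (P4). \qed

For the converse we build $\varphi$ from successive blocks of Taylor coefficients. The perturbations $f+z^Nh$ used below come from the approximation theorems of Poletsky \cite{Pol} and of Bu and Schachermayer \cite{BS}. The summation of orthogonal corrections follows Aleksandrov's construction of inner functions in the ball \cite{Ale}. What makes the limit exact is that the potentials stay strictly below the prescribed one at every step.

Assume 1, 2 and 3, and write $u=u_\mu$. Let $u_*$ be the largest lower semi-continuous minorant of $u$. It is bounded below, it satisfies $\log|z-a|\leq u_*(z)\leq u(z)$, and it equals $u$ outside a Borel polar set. The set
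\[
\Omega=\{z\in\C\,;\ u_*(z)>\log|z-a|\}
\]
is open and contains $a$. Outside $\overline\D$, the function $u(z)-\log|z-a|$ is harmonic, non-negative, and vanishes at infinity; so it is identically zero there. It follows that $\Omega\subset\D$.

We call a polynomial $f$ \emph{admissible} if
\[
f(0)=a,\qquad f(\overline\D)\subset\Omega,\qquad u_f<u_*\ \text{ on }\Omega .
\]
The constant $a$ is admissible. Whenever $f(0)=a$, we have $u_f(z)\geq\log|z-a|$, with equality for $z\notin f(\overline\D)$. In particular an admissible $f$ satisfies $u_f\leq u$ on all of $\C$. For such an $f$, let
\[
\eta(f)=\sup\big\{\|g-f\|_2^2\,;\ g\text{ admissible},\ z^{1+\deg f}\text{ divides }g-f\big\},
\]
where constants have degree $0$. We write $D(z,r)$ for the open disk with center $z$ and radius $r$.

\begin{lemma}\label{Step}
Let $f$ be admissible, and suppose that $\sup_\Delta u_f<\inf_\Delta u_*$ for the disk $\Delta=\overline{D}(z_0,3r)$. Then
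\[
\eta(f)\geq r^2\,m_f\big(D(z_0,r/2)\big).
\]
\end{lemma}

\noindent{\bf Proof.} Note that $\Delta\subset\Omega$. Choose a continuous function $\chi\colon\C\to[0,r]$, equal to $r$ on $D(z_0,r/2)$ and to $0$ outside $D(z_0,r)$. Put $\ell=\chi\circ f$ on $\T$, and let $\nu$ be the image of $m\otimes m$ under $(\zeta,\omega)\mapsto f(\zeta)+\ell(\zeta)\omega$. Then
\[
u_\nu(z)=\int_\T\log\max\big(|f-z|,\ell\big)\,dm .
\]
If $|z-z_0|\geq2r$, then $|f-z|\geq\ell$ on $\T$, and $u_\nu(z)=u_f(z)$. If $|z-z_0|\leq2r$, then
\[
u_\nu(z)\leq\int_\T\log\max\big(|f-z|,r\big)\,dm=\int_\T u_f(z+r\omega)\,dm(\omega)\leq\sup_\Delta u_f<u_*(z).
\]
Hence $u_\nu<u_*$ on $\Omega$.

Let $K=f(\overline\D)\cup\overline{D}(z_0,2r)$, and let $K'\subset\Omega$ be a compact neighborhood of $K$. Approximating $\ell$ by trigonometric polynomials and multiplying them by powers of $z$, we get analytic polynomials $h_j$ with $|h_j|\to\ell$ uniformly on $\T$. Fix $j$ and consider $g_{j,N}=f+z^Nh_j$ as $N\to\infty$.

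First, by the Riemann--Lebesgue lemma, $m_{g_{j,N}}$ tends weakly to the image of $m\otimes m$ under $f(\zeta)+|h_j(\zeta)|\omega$. Second, let $z_N\in\overline\D$ tend to a point $z$. If $|z|<1$, then $g_{j,N}(z_N)\to f(z)\in K$. If $|z|=1$, the limit points of $g_{j,N}(z_N)$ are within $|h_j(z)|$ of $f(z)$, while the closed disk with center $f(z)$ and radius $\ell(z)$ lies in $K$. So, when $j$ is large, $g_{j,N}(\overline\D)\subset K'$ for all large $N$.

We can thus choose $N_j>\deg f$ so that $g_j=g_{j,N_j}$ satisfies $m_{g_j}\to\nu$ weakly, and $g_j(\overline\D)\subset K'$ for large $j$. Since $K'$ is compact and $u_*$ is lower semi-continuous, (P1) gives $u_{g_j}<u_*$ on $K'$ for large $j$. On $\Omega\setminus K'$ we have $u_{g_j}(z)=\log|z-a|<u_*(z)$. So $g_j$ is admissible for large $j$, and
\[
\eta(f)\geq\lim_j\|h_j\|_2^2=\int_\T\ell^2\,dm\geq r^2\,m_f\big(D(z_0,r/2)\big).
\]
This proves the lemma. \qed

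\noindent{\bf Proof of the sufficiency.} Start from $f_0=a$. Given $f_k$, choose an admissible $f_{k+1}$ such that $z^{1+\deg f_k}$ divides $f_{k+1}-f_k$ and
\[
\|f_{k+1}-f_k\|_2^2\geq\eta(f_k)/2 .
\]
The differences $f_{k+1}-f_k$ are pairwise orthogonal, and $|f_k|\leq1$ on $\overline\D$. Hence $\eta(f_k)\to0$, and $f_k$ converges in $H^2$ to an analytic map $\varphi\colon\D\to\D$ with $\varphi(0)=a$. Then $m_{f_k}\to m_\varphi$ weakly, so $u_{f_k}\to u_\varphi$ in the sense of distributions. As $u_{f_k}\leq u$, we obtain $u_\varphi\leq u$ almost everywhere. Both functions are subharmonic, so this holds everywhere.

We claim that
\begin{equation}\label{contact}
u_*\leq u_\varphi\qquad\text{on the support of }m_\varphi .
\end{equation}
Suppose that $u_\varphi(z_0)<c<c'<u_*(z_0)$ at a point $z_0$ of the support. By (P1) and the lower semi-continuity of $u_*$, there is $r>0$ such that $u_{f_k}<c$ and $u_*>c'$ on $\overline{D}(z_0,3r)$ for all large $k$. Lemma~\ref{Step} then gives
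\[
\liminf_k\eta(f_k)\geq r^2\liminf_k m_{f_k}\big(D(z_0,r/2)\big)\geq r^2\,m_\varphi\big(D(z_0,r/2)\big)>0,
\]
which is impossible.

By \eqref{contact}, $u_\varphi$ is bounded below on the support of $m_\varphi$. So $m_\varphi$ has finite energy; in particular $\varphi$ is not constant. By (P3), $u=u_*\leq u_\varphi$ holds $m_\varphi$-almost everywhere, and by (P2), $u\leq u_\varphi$ on $\C$. Thus $u_\varphi=u$, that is, $m_\varphi=\mu$. \qed

In view of \eqref{pullback}, the theorem has the following meaning for operators.

\begin{corollary}\label{Convex}
The operators $C_\varphi^*C_\varphi$ with $\varphi(0)=a$ are exactly those whose quadratic form on polynomials is $\int|F|^2d\mu$, where $\mu$ is a probability on $\overline\D$ satisfying {\rm 1}, {\rm 2} and {\rm 3}. In particular they form a convex set: if $\varphi_1(0)=\varphi_2(0)$ and $0\leq t\leq1$, there is a Schur function $\varphi$ such that
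\[
\|F\circ\varphi\|_2^2=t\,\|F\circ\varphi_1\|_2^2+(1-t)\,\|F\circ\varphi_2\|_2^2\qquad\text{for all }F\in H^2 .
\]
\end{corollary}

The theorem also describes the Nevanlinna counting functions
\[
N_\varphi(z)=\sum_{\varphi(\xi)=z}\log\frac1{|\xi|}\,\cdot
\]
Indeed, by \eqref{Jensen} and (P4), $N_\varphi(z)=u_\varphi(z)-\log|z-\varphi(0)|$ outside a polar set. We state the result for $\varphi(0)=0$, and denote by $dA$ the normalized area measure.

\begin{corollary}\label{Counting}
Let $N\geq0$ be subharmonic on $\C\setminus\{0\}$ and zero outside $\overline\D$. Suppose that $N(z)+\log|z|$ is bounded near $0$, and that the discontinuity points of $N$ form a polar set. Then there is a Schur function $\varphi$ with $\varphi(0)=0$ and $N_\varphi=N$ outside a polar set, so that
\[
\|C_\varphi F\|_2^2=|F(0)|^2+2\int_\D|F'|^2\,N\,dA,\qquad F\in H^2 .
\]
Every Schur function fixing $0$ has a counting function of this kind, up to a polar set.
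\end{corollary}

\noindent{\bf Proof.} The function $N(z)+\log|z|$ extends subharmonically across $0$ and equals $\log|z|$ outside $\overline\D$. It is therefore the potential of a probability on $\overline\D$, and Theorem~\ref{Modulus} applies with $a=0$. The formula for the norm is Shapiro's change of variable in the Littlewood--Paley identity \cite{Sha}. The last assertion follows from the necessity part of the theorem. \qed

\noindent{\bf Remarks.}\par
1) If $\mu$ is rotation-invariant, then $u_\mu(z)=\int\log\max(|z|,|\xi|)\,d\mu(\xi)$. With $a=0$, the three conditions reduce to $\int\log(1/|\xi|)\,d\mu<\infty$, and we recover the theorem of Bishop \cite{Bis}.

2) Suppose that the function $N$ of Corollary~\ref{Counting} is positive, smooth and strictly subharmonic on some open set. Then $N+tV$ is again a counting function, for every real $C^2$ function $V$ with compact support in that set and every small $t$. Thus $C_\varphi^*C_\varphi$ can be perturbed linearly in all these directions without leaving the class.

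\end{document}
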